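\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,times}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\given}{\,\vert\,}
\newcommand{\convD}{\xrightarrow{\ \mathrm{D}\ }}
\newcommand{\mom}{model~$\mathcal{M}$}
\newcommand{\mor}{model~$\mathcal{R}$}

\title[Affine urn models and coin tossing]{Balanced affine urn models with multiple drawings: central limit theorems by coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Urn model, multiple drawings, coupling, central limit theorem}
\subjclass[2020]{60C05, 60F05}

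\begin{document}

\begin{abstract}
Kuba and Mahmoud proved that the number of white balls in a two-colour balanced affine urn with multiple drawings is asymptotically normal when the urn index $\Lambda$ is at most $\frac12$. We give a short elementary proof of the whole theorem. The random numbers that drive the urn are also used to toss a coin of fixed bias. Balls and tosses seldom disagree, so the centred number of white balls is close to a sum of independent centred binomial variables with weights $(n/j)^\Lambda$. One argument covers small and critical indices, and sampling with and without replacement. It needs no martingale central limit theorem, no theorem on stochastic approximation, and no formula for the variance or conditional variance of the urn.
\end{abstract}

\maketitle

\section{Introduction}
A P\'olya urn is a basic model of random growth with feedback: the contents of the urn govern the next draw, and the draw changes the contents. The book~\cite{Mah2008} describes the history of the subject and many applications. When the feedback is not too strong, the fluctuations of the composition are Gaussian. For one ball per draw this is classical; see Freedman~\cite{Freedman}, Bagchi and Pal~\cite{BagchiPal}, and Janson~\cite{Jan2004}.

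\subsection{Affine urn models with multiple drawings}
Consider an urn of white and black balls from which $m\ge1$ balls are sampled at each step. If $k$ of them are white, the sample goes back together with $a_{m-k}$ white and $b_{m-k}$ black balls, where negative integers mean removals. The urn is \emph{balanced} if $a_k+b_k=\sigma\ge1$ for all $k$, and \emph{tenable} if the rules can be carried out forever. It is \emph{affine} if
\begin{equation}\label{Eq:affine}
a_{m-k}=a_m+ck,\qquad 0\le k\le m,
\end{equation}
where $c=a_{m-1}-a_m$.\footnote{In~\cite{KM} this condition arises from asking that the mean number of white balls added be an affine function of the number $w$ of white balls among the $T\ge m$ balls present. The two conditions are equivalent. One direction is~\eqref{Eq:mean} below. For the other, subtract an affine function of $k$ from $a_{m-k}$ so that the mean vanishes for $w=0,\dots,T$. Without replacement, the values $w=0,\dots,m$ then give $a_m=0,\dots,a_0=0$ in turn. With replacement, the polynomial $\sum_k a_{m-k}\binom mk x^k(1-x)^{m-k}$ has more than $m$ zeros, hence is zero, and its coefficients of $x^0,\dots,x^m$ give the same conclusion.}
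The \emph{index} of the urn is $\Lambda=mc/\sigma$. Kuba and Mahmoud~\cite{KM} introduced this class. Their main result, Theorem~3 of~\cite{KM}, is a Gaussian law for the number of white balls, on the scale $\sqrt n$ for a small index ($\Lambda<\frac12$) and on the scale $\sqrt{n\log n}$ for the critical index ($\Lambda=\frac12$). It appears below as Theorem~\ref{Thm:main}.

Their proof solves a recurrence for the second moment under each sampling scheme, expands the solution with the help of computer algebra, and verifies the hypotheses of a martingale central limit theorem from~\cite{Hall}. Sparks, Kuba, Balaji and Mahmoud~\cite{SKBM} treat any number of colours, again through covariance asymptotics and a martingale central limit theorem. Lasmar, Mailler and Selmi~\cite{LMS} also reach nonaffine urns, by appealing to limit theorems for stochastic approximation such as those in~\cite{Renlund,Zhang}. Garet~\cite{Garet} gives an elementary argument by induction over all moments. It is confined to small indices, and it assumes affine conditional second and third moments, which in general fails for $m\ge2$.

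We compare the urn directly with independent coin tosses. The closest precedent we know is Kersting's approximation of the Robbins--Monro process by weighted sums of independent, identically distributed variables~\cite{Kersting}. Two of our devices are also known. Writing a recursion as a weighted sum of its disturbances is standard in stochastic approximation (see Ruppert~\cite{Ruppert}), and is done for urns in~\cite{Jan2020,SKBM}. Generating an urn from uniform random numbers is a familiar way of comparing urn processes, as in Hill, Lane and Sudderth~\cite{HLS}. Our contribution is to show that for affine urns the comparison with coin tosses comes down to a single inequality, \eqref{Eq:key} below, and yields the entire theorem. No result of the papers just mentioned is used.

\subsection{Plan of the paper and notation}
Section~\ref{Sec:prelim} constructs the urn. Section~\ref{Sec:sums} writes the number of white balls as a weighted sum of sampling errors. Section~\ref{Sec:limit} replaces these errors by independent ones and reads off the limit law.

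We write $\|X\|=(\E[X^2])^{1/2}$, and take $\normal(0,0)$ to be the point mass at zero. All constants implied by $\OO$ are deterministic. The proof of Theorem~\ref{Thm:main} quotes two textbook facts. By L\'evy's continuity theorem, $X_n\convD X$ if $\E[e^{itX_n}]\to\E[e^{itX}]$ for all real $t$. By Slutsky's lemma, such convergence is unaffected by a factor tending to $1$, or by a summand tending to $0$ in probability.

\section{Preliminaries}\label{Sec:prelim}
From now on the urn is balanced, tenable and affine, and starts from a fixed composition of $T_0\ge m$ balls. After $n$ steps it holds $T_n=T_0+\sigma n$ balls. Of these, $W_n$ are white, and we put $P_n=W_n/T_n\in[0,1]$.

\subsection{Sampling schemes}
As in~\cite{KM}, \mom\ refers to sampling without replacement and \mor\ to sampling with replacement. In both we collect the sample one ball at a time. Let $U_{n,i}$, for $n\ge1$ and $1\le i\le m$, be independent and uniform on $(0,1)$, and let $\field_n$ be generated by the $U_{j,i}$ with $j\le n$. Write $P_{n,i}$ for the fraction of white balls among those available when the $i$th ball of the $n$th sample is taken. We declare that
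\[
\text{this ball is white if and only if}\quad U_{n,i}\le P_{n,i}.
\]
Since $P_{n,i}$ is a function of the earlier uniform variables, it is independent of $U_{n,i}$, and the process has the required law.

In \mor\ we have $P_{n,i}=P_{n-1}$. In \mom, $P_{n-1}$ is a weighted average of $P_{n,i}$ and the white fraction of the $i-1$ balls already set aside, the latter having weight $(i-1)/T_{n-1}$. So in both models
\begin{equation}\label{Eq:within}
|P_{n,i}-P_{n-1}|\le \frac m{T_{n-1}}.
\end{equation}
Let $K_n$ count the white balls in the $n$th sample. By symmetry, each ball of a sample, considered alone, is a uniform pick from the whole urn. Hence in both models
\begin{equation}\label{Eq:mean}
\E[K_n\given\field_{n-1}]=mP_{n-1}.
\end{equation}
We shall not need to distinguish the models again.

\subsection{Stochastic recurrence}
By~\eqref{Eq:affine}, step $n$ adds $a_m+cK_n$ white balls. Thus
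\begin{equation}\label{Eq:rec}
W_n=W_{n-1}+a_m+\Lambda\sigma P_{n-1}+\xi_n,\qquad\text{where}\quad \xi_n=c\,(K_n-mP_{n-1}).
\end{equation}
The sampling errors $\xi_n$ satisfy $|\xi_n|\le m|c|$ and $\E[\xi_n\given\field_{n-1}]=0$.

Whenever bounded $\field_j$-measurable variables $d_j$ satisfy $\E[d_j\given\field_{j-1}]=0$, conditioning on $\field_{j-1}$ gives $\E[d_id_j]=0$ for $i<j$. For real numbers $x_j$ it follows that
\begin{equation}\label{Eq:pyth}
\Bigl\|\sum_{j=1}^n x_jd_j\Bigr\|^2=\sum_{j=1}^n x_j^2\,\|d_j\|^2.
\end{equation}

\section{Weighted sums}\label{Sec:sums}
If $\Lambda=0$, then $W_n=W_0+a_mn$ is deterministic. We set this case aside, assume $\Lambda<1$, and put
\[
\mu=\frac{a_m}{1-\Lambda},\qquad p=\frac\mu\sigma,\qquad Y_n=W_n-\mu n.
\]

\subsection{A pathwise representation}
An exact solution of~\eqref{Eq:rec} involves ratios of Gamma functions. The trivial bound $Y_n=\OO(n)$ lets us use plain powers instead.

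\begin{prop}\label{Prop:rep}
There are random variables $\rho_j=\OO(1/j)$ such that, for $n\ge1$,
\begin{equation}\label{Eq:rep}
Y_n=\sum_{j=1}^n\Bigl(\frac nj\Bigr)^{\Lambda}(\xi_j+\rho_j)
=\sum_{j=1}^n\Bigl(\frac nj\Bigr)^{\Lambda}\xi_j+\OO(1+n^\Lambda).
\end{equation}
\end{prop}

\begin{proof}
For $j\ge1$, the identity $(T_0+\sigma j)P_j=\mu j+Y_j$ gives $\sigma P_j=\mu+Y_j/j+\OO(1/j)$. Insert this in~\eqref{Eq:rec} and use $a_m+\Lambda\mu=\mu$ to get
\[
Y_{j+1}=\Bigl(1+\frac\Lambda j\Bigr)Y_j+\xi_{j+1}+\OO\Bigl(\frac1j\Bigr).
\]
Now $1+\Lambda/j=(1+1/j)^\Lambda+\OO(j^{-2})$ and $Y_j=\OO(j)$. Therefore
\[
\frac{Y_{j+1}}{(j+1)^\Lambda}-\frac{Y_j}{j^\Lambda}=\frac{\xi_{j+1}+\rho_{j+1}}{(j+1)^\Lambda},
\qquad\text{with}\quad\rho_{j+1}=\OO\Bigl(\frac1j\Bigr).
\]
Summing over $j<n$ and setting $\rho_1=Y_1-\xi_1$ gives the first equality. The second holds because $\sum_{j\le n}j^{-1-\Lambda}$ is $\OO(1)$ for $\Lambda>0$ and $\OO(n^{-\Lambda})$ for $\Lambda<0$.
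\end{proof}

\subsection{The proportion of white balls}
Let $\Lambda\le\frac12$. We measure fluctuations by the Euclidean length $s_n$ of the vector of weights in~\eqref{Eq:rep}. Comparison with an integral gives
\begin{equation}\label{Eq:scale}
s_n^2=\sum_{j=1}^n\Bigl(\frac nj\Bigr)^{2\Lambda}\sim
\begin{cases}
n/(1-2\Lambda),&\Lambda<\frac12;\\
n\log n,&\Lambda=\frac12.
\end{cases}
\end{equation}
In either case,
\begin{equation}\label{Eq:orders}
1+n^\Lambda=o(s_n)\qquad\text{and}\qquad s_n=o(n).
\end{equation}

\begin{lemma}\label{Lm:lln}
For $\Lambda\le\frac12$ we have $\E\bigl[|P_n-p|\bigr]\to0$. In particular, $0\le p\le1$.
\end{lemma}

\begin{proof}
By~\eqref{Eq:pyth}, \eqref{Eq:rep} and~\eqref{Eq:orders}, $\|Y_n\|\le m|c|\,s_n+\OO(1+n^\Lambda)=o(n)$. It remains to note that $P_n-p=(Y_n-pT_0)/T_n$.
\end{proof}

\section{Limit theorems}\label{Sec:limit}
Lemma~\ref{Lm:lln} suggests that a late sample resembles $m$ tosses of a coin that shows white with probability $p$. We toss this coin with the same random numbers that drive the urn. For $\Lambda\le\frac12$, put
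\[
L_n=\#\{1\le i\le m:\ U_{n,i}\le p\},\qquad \eta_n=c\,(L_n-mp).
\]
Each $L_n$ is binomial with parameters $m$ and $p$, and is independent of $\field_{n-1}$. The $\eta_n$ are therefore independent, identically distributed, bounded and centred. Since $c=\Lambda\sigma/m$ and $b_0=\sigma-a_m-mc=\sigma(1-\Lambda)(1-p)$, their variance is
\begin{equation}\label{Eq:v}
v=c^2mp(1-p)=\frac{a_mb_0\Lambda^2}{m(1-\Lambda)^2}.
\end{equation}

\subsection{Approximation by independent samples}

\begin{prop}\label{Prop:coin}
For $\Lambda\le\frac12$, the sum $G_n=\sum_{j=1}^n(n/j)^\Lambda\,\eta_j$ satisfies $\|Y_n-G_n\|=o(s_n)$.
\end{prop}

\begin{proof}
Let $D_j=K_j-L_j$, so that $|D_j|\le m$ and
\[
\xi_j-\eta_j=c\,\bigl(D_j-\E[D_j\given\field_{j-1}]\bigr).
\]
The $i$th ball of the $j$th sample disagrees with its coin only if $U_{j,i}$ falls between $P_{j,i}$ and $p$. This event has probability $\E\bigl[|P_{j,i}-p|\bigr]$. Subtracting a conditional mean does not increase a second moment, so~\eqref{Eq:within} gives
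\begin{equation}\label{Eq:key}
\|\xi_j-\eta_j\|^2\le c^2\,\E[D_j^2]\le c^2m\,\E\bigl[|D_j|\bigr]
\le c^2m^2\Bigl(\E\bigl[|P_{j-1}-p|\bigr]+\frac m{T_{j-1}}\Bigr).
\end{equation}
The right-hand side tends to zero by Lemma~\ref{Lm:lln}. Applying~\eqref{Eq:pyth} to $d_j=\xi_j-\eta_j$, we find
\[
\frac1{s_n^2}\,\Bigl\|\sum_{j=1}^n\Bigl(\frac nj\Bigr)^\Lambda(\xi_j-\eta_j)\Bigr\|^2
=\frac{\sum_{j=1}^n j^{-2\Lambda}\,\|\xi_j-\eta_j\|^2}{\sum_{j=1}^n j^{-2\Lambda}}.
\]
This is a weighted average of a sequence tending to zero, and the total weight diverges because $\Lambda\le\frac12$. Hence it tends to zero. The remainder in~\eqref{Eq:rep} is $o(s_n)$ by~\eqref{Eq:orders}.
\end{proof}

\subsection{Central limit theorem}
Only a sum of independent variables is left to consider.

\begin{theorem}[Kuba and Mahmoud~\cite{KM}]\label{Thm:main}
In a two-colour balanced tenable affine urn, with samples of size $m\ge1$ taken with or without replacement, the number $W_n$ of white balls satisfies
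\[
\frac{W_n-\frac{a_m}{1-\Lambda}\,n}{\sqrt n}\convD
\normal\Bigl(0,\frac{a_mb_0\Lambda^2}{m(1-\Lambda)^2(1-2\Lambda)}\Bigr),\qquad\text{if }\Lambda<\tfrac12,
\]
and
\[
\frac{W_n-2a_mn}{\sqrt{n\log n}}\convD\normal\Bigl(0,\frac{a_mb_0}m\Bigr),\qquad\text{if }\Lambda=\tfrac12.
\]
\end{theorem}

\begin{proof}
The case $\Lambda=0$ is trivial. Otherwise put $x_{n,j}=(n/j)^\Lambda/s_n$ for $1\le j\le n$. Then $\sum_jx_{n,j}^2=1$, and $\max_jx_{n,j}\le(1+n^\Lambda)/s_n\to0$. As $\eta_1$ is bounded and centred, Taylor's formula gives $\E[e^{iu\eta_1}]=\exp\bigl(-vu^2/2+\OO(|u|^3)\bigr)$ for $u\to0$. By independence, for fixed real $t$ and $n\to\infty$,
\[
\E\bigl[e^{itG_n/s_n}\bigr]=\prod_{j=1}^n\E\bigl[e^{itx_{n,j}\eta_j}\bigr]
=\exp\Bigl(-\frac{vt^2}2+\OO\bigl(|t|^3\max_jx_{n,j}\bigr)\Bigr)\to e^{-vt^2/2}.
\]
Thus $G_n/s_n\convD\normal(0,v)$. By Proposition~\ref{Prop:coin}, $Y_n/s_n$ has the same limit. Substituting~\eqref{Eq:scale} and~\eqref{Eq:v} gives both statements.
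\end{proof}

The statement in~\cite{KM} leaves out triangular urns ($a_mb_0=0$), for which the limits above are point masses. It also assumes $T_0+mc>0$, a condition that can be removed by restarting the urn, as noted in~\cite{KM,KS}. The proof above needs neither restriction.

\begin{example}
The generalized Friedman urn of~\cite{KMP} has $a_k=kr$ and $\sigma=mr$, for a positive integer $r$. Here $\Lambda=-1$ and $p=\frac12$, so the coin is fair. Up to an error of norm $o(\sqrt n)$, the deviation $W_n-mrn/2$ equals $-\frac rn\sum_{j\le n}j\,(L_j-\frac m2)$. The limiting variance is $mr^2/12$.
\end{example}

\begin{example}
The urn for random circuits~\cite{TM} has $a_m=\sigma=1$ and $c=-1$. Then $\Lambda=-m$ and $p=1/(m+1)$. The weights are $(j/n)^m$, and the limiting variance is $m^2/\bigl((m+1)^2(2m+1)\bigr)$.
\end{example}

\subsection{The variance, and urns with a large index}
The leading term of the variance is an input to the proof in~\cite{KM}. Here it is a consequence.

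\begin{coroll}
If $0\ne\Lambda\le\frac12$ and $a_mb_0\ne0$, then $\V[W_n]\sim vs_n^2$ and
\[
\frac{W_n-\E[W_n]}{\sqrt{\V[W_n]}}\convD\normal(0,1).
\]
\end{coroll}

\begin{proof}
We have $v>0$, $\E[G_n]=0$ and $\|G_n\|=\sqrt v\,s_n$. Proposition~\ref{Prop:coin} thus gives $\E[Y_n]=o(s_n)$ and $\|Y_n\|\sim\sqrt v\,s_n$. Combine these with $Y_n/s_n\convD\normal(0,v)$.
\end{proof}

The representation~\eqref{Eq:rep} also yields the convergence for large indices found in~\cite[Theorem~2]{KM}. For this supplement we use the fact that a martingale bounded in $\mathrm L_2$ converges almost surely and in $\mathrm L_2$ \cite[Chapter~12]{Williams}.

\begin{coroll}
If $\frac12<\Lambda<1$, then $n^{-\Lambda}(W_n-\mu n)$ and $n^{-\Lambda}(W_n-\E[W_n])$ converge almost surely and in $\mathrm L_2$.
\end{coroll}

\begin{proof}
By~\eqref{Eq:rep}, $n^{-\Lambda}Y_n=\sum_{j\le n}j^{-\Lambda}\xi_j+\sum_{j\le n}j^{-\Lambda}\rho_j$. The first sum is a martingale, bounded in $\mathrm L_2$ by~\eqref{Eq:pyth}. The second converges uniformly, since its terms are $\OO(j^{-1-\Lambda})$. Convergence in $\mathrm L_2$ implies that the means converge, which gives the second assertion.
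\end{proof}

\section{Conclusion and Outlook}
\subsection{Summary}
The proof of Theorem~\ref{Thm:main} consists of a telescoping sum, a bound on the chance that a ball and its coin disagree, and a product of characteristic functions. Table~\ref{Tab:compare} sets it beside the earlier routes. Even a martingale proof trimmed by means of Section~\ref{Sec:sums} would still need the conditional variances in both sampling models and a central limit theorem for dependent summands. Inequality~\eqref{Eq:key} removes both needs.

\begin{table}[!htb]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Approach & Second-order computation & Source of normality\\
\hline
Martingales \cite{KM,SKBM} & variance and conditional variance & martingale limit theorem\\
\hline
Stochastic algorithms \cite{LMS} & conditional variance & limit theorem for algorithms\\
\hline
Coin tossing & variance of one binomial law & independence\\
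\hline
\end{tabular}
\medskip
\caption{Ingredients of the proofs of the Gaussian law.}
\label{Tab:compare}
\end{table}

The argument also explains two features of the theorem. The threshold $\Lambda=\frac12$ is the last index at which $\sum j^{-2\Lambda}$ diverges, so that the early draws are outweighed by later ones. The limit ignores the sampling model and the initial composition because $G_n$ does. Indeed, for $\Lambda\le\frac12$, two tenable urns with the same replacement rules, driven by the same $U_{n,i}$, satisfy $\|W_n-W_n'\|=o(s_n)$ whatever their sampling models and initial compositions.

\subsection{Nonaffine urns and more colours}
The comparison of balls with coins does not depend on affinity, once the proportion of white balls is known to converge to a constant. Affinity is what makes the drift in~\eqref{Eq:rec} linear. An extension to nonaffine urns would have to prove this convergence separately and control a linearization error. For affine urns on more colours, the weights $(n/j)^\Lambda$ would become matrix powers. We do not pursue these extensions here.

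\end{document}
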